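\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\hs}{\mathcal H^{n-1}}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\A}{\mathscr A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pc}{\mathrm{pc}}

\title[A direct proof of $\Gamma$-convergence]{A direct proof of the $\Gamma$-convergence theorem\\ for free-discontinuity problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
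We give a short proof of the theorems of Cagnetti, Dal Maso, Scardia, and Zeppieri on the $\Gamma$-convergence of vectorial, non-periodic free-discontinuity functionals: compactness, identification of the limit integrands, and homogenisation. Their hypotheses and conclusions are unchanged.

All these results follow from one estimate, valid for every sequence of functionals, which bounds the lower and upper $\Gamma$-limits by the integrals of the lower and upper cell formulas. We prove it by four local constructions and one covering argument. The proof uses no integral representation theorem, no localisation method, and no perturbation of the energies.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit behaviour, as $k\to+\infty$, of the functionals
\begin{equation}\label{intro}
E_k(u,A)=\int_A f_k(x,\nabla u)\,dx+\int_{S_u\cap A}g_k(x,[u],\nu_u)\,d\hs .
\end{equation}
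Here $A\subset\R^n$ is bounded and open, and $u\colon A\to\R^m$ is a generalised special function of bounded variation, with jump set $S_u$, jump $[u]$, and normal $\nu_u$. In fracture mechanics the two terms are the elastic energy and the energy of the crack. The integrands are merely measurable in $x$, and satisfy, for some $p>1$,
\begin{equation}\label{growth}
c_1|\xi|^p\le f_k(x,\xi)\le c_2(1+|\xi|^p),\qquad c_4\le g_k(x,\zeta,\nu)\le c_5(1+|\zeta|).
\end{equation}

Cagnetti, Dal Maso, Scardia, and Zeppieri \cite{CDSZ} proved that a subsequence of $(E_k)$ $\Gamma$-converges to a functional of the same class, and that the volume and surface integrands of the limit are given by two independent cell formulas. Our purpose is to prove these results in a simpler way.

\subsection{A brief literature review}
Periodic homogenisation of \eqref{intro} is due to Braides, Defranceschi, and Vitali \cite{BDV}, for surface integrands comparable to $1+|\zeta|$. Giacomini and Ponsiglione \cite{GP} treated non-periodic integrands, for scalar $u$ and $g_k$ independent of $\zeta$.

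The proof of the general case in \cite{CDSZ} has three stages. First, the term $\e\int_{S_u}|[u]|\,d\hs$ is added to $E_k$, so that the compactness theorem of \cite{BDV} and the integral representation theorem of Bouchitt\'e, Fonseca, Leoni, and Mascarenhas \cite{BFLM} apply. Then the perturbation is removed. Finally, the abstract integrands so obtained are compared with the cell formulas.

The later treatments known to us keep the first and the last stage in some form. Crismale, Friedrich, and Solombrino \cite[Section~8]{CFS} proved a representation theorem in $GSBV^p$ which makes the perturbation unnecessary when the surface energy is comparable to $\hs(S_u)$. Scilla, Solombrino, and Stroffolini \cite{SSS} carried out the whole programme in this way, for variable exponents, and returned to the perturbation to cover \eqref{growth}. See \cite{FPS} for linear elasticity. The recent proof of Crismale and Friedrich \cite[Appendix~A]{CF}, for scalar energies with a precrack, builds on the representation theorems for Sobolev, piecewise constant, and $SBV$ functions.

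\subsection{The main result: Method of proof and comparison with previous works}
We start from the cell formulas and never construct an abstract limit. Let $f'$, $g'$ be the cell formulas of \cite{CDSZ} with a lower limit in $k$, and $f''$, $g''$ those with an upper limit. Let $E'$ and $E''$ be the corresponding integral functionals. We prove in Theorem~\ref{main} that every sequence satisfies
\begin{equation}\label{sandwich}
E'\le \Gamma\text{-}\liminf_{k\to+\infty}E_k\le\Gamma\text{-}\limsup_{k\to+\infty}E_k\le E''.
\end{equation}
The identification theorem is then immediate. So is compactness, because the cell formulas are determined by countably many bounded sequences of real numbers. One could also recover \eqref{sandwich} from \cite{CDSZ} by passing to subsequences; what matters here is that it has a direct proof.

The main step is the construction of a recovery sequence for an arbitrary bounded $u\in SBV^p$, with no previous approximation of its jump set. Near a point of differentiability we add to $u$ a Lipschitz corrector, which leaves the jumps of $u$ untouched. Near a jump point we extend the two sides of $u$ by reflection, and combine them with a piecewise constant competitor $w$ for the cell problem through a cut-off function \emph{of the values of $w$}. Such a cut-off has zero approximate gradient, so differentiating it costs no volume energy. The same finite family of cubes then gives both inequalities in \eqref{sandwich}.

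Besides the compactness and representation theorems of \cite{BDV,BFLM,CFS}, this removes from the proof the fundamental estimate, the De Giorgi--Letta criterion, the Poincar\'e inequality in $SBV$, and the equi-integrability lemma of \cite{FMP}. We use no result of \cite{CDSZ}. The facts we quote are classical, and are listed in Section~\ref{prelim}.

The individual devices have earlier sources. Lower bounds by blow-up go back to Fonseca and M\"uller \cite{FM}; see \cite{BMS} for homogenisation. Covering by cubes that carry almost minimisers is the basis of \cite{DMM,BFM,BFLM}, and is applied to sequences of functionals on Sobolev spaces in \cite{AHM}. Lemma~\ref{trunc} is the truncation argument of \cite{CD,BDV,CDSZ}. Lemma~\ref{lip} is a Lipschitz approximation as in \cite{AF,Amb94,Lar}, with the level selected by averaging as in \cite{DMS}. The rounding by the coarea formula in Section~\ref{surface} comes from \cite{Amb90,BDV} and is also used in \cite{CDSZ}. The reflection is borrowed from the jump transfer of Francfort and Larsen \cite{FL}. For $g_k$ independent of the jump, an analogue of Proposition~\ref{cells}(ii) is obtained in \cite[Section~2]{FPS} through $\Gamma$-convergence.

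\subsection{Outline of the paper}
Section~\ref{prelim} contains notation and background. In Section~\ref{statement} we state \eqref{sandwich} and deduce from it the theorems of \cite{CDSZ}. Section~\ref{tools} provides two approximation lemmas. Section~\ref{global} reduces \eqref{sandwich} to four local estimates, which are proved in Sections~\ref{volume} and~\ref{surface}. The elementary properties of the cell formulas are checked in the Appendix.

\section{Preliminaries and notation}\label{prelim}

We follow \cite{AFP} for functions of bounded variation and \cite{DM} for $\Gamma$-convergence. Functions take values in $\R^m$ unless otherwise stated.

\begin{itemize}
\item[(a)] $\A$ is the family of bounded open subsets of $\R^n$, and $\R^m_0:=\R^m\setminus\{0\}$. The space $L^0$ of measurable functions on $\R^n$ carries the metrisable topology of convergence in measure on bounded sets. We write $L^p_\loc$ for $L^p_\loc(\R^n,\R^m)$.
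\item[(b)] $SBV^p(A)$ and $GSBV^p(A)$ consist of the functions $u$ in $SBV(A)$, respectively $GSBV(A)$, with $\nabla u\in L^p$ and $\hs(S_u)<+\infty$. Their traces $u^\pm$ are finite $\hs$-a.e.\ on $S_u$, and $[u]:=u^+-u^-$. We set $SBV_\pc(A):=\{u\in SBV^p(A):\nabla u=0\}$.
\item[(c)] $Q_\rho(x):=x+(-\rho/2,\rho/2)^n$ and $Q^\nu_\rho(x):=x+R_\nu Q_\rho(0)$. Here $\nu\mapsto R_\nu$ is any fixed Borel map from $\Sph$ to the orthogonal group $O(n)$ with $R_\nu e_n=\nu$ and $R_{-\nu}Q_1(0)=R_\nu Q_1(0)$. We drop $x$ if $x=0$, and $\rho$ if $\rho=1$.
\item[(d)] $\ell_\xi(y):=\xi y$. The function $u_{x,\zeta,\nu}$ equals $\zeta$ where $(y-x)\cdot\nu\ge0$ and $0$ elsewhere. We set $\Pi^\nu:=\{y:y\cdot\nu=0\}$.
\end{itemize}

We shall use the following standard facts.

\smallskip\noindent
\textbf{(P1) Calculus} (\cite[Proposition~3.73, Theorem~3.96]{AFP}, \cite[Section~2]{DMFT}). If $u\in GSBV^p(A)$ and $\psi\in C^1_c(\R^m,\R^l)$, then $\psi(u)$ is a bounded $SBV^p$ function. Its gradient is given by the chain rule, its jump set is contained in $S_u$, and its traces there are $\psi(u^\pm)$. Products of bounded $SBV^p$ functions obey the Leibniz rule. Two functions have the same gradient a.e.\ where they coincide, and the same normal, up to sign, $\hs$-a.e.\ where both jump.

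\smallskip\noindent
\textbf{(P2) Closure} (\cite{Amb90}, \cite[Theorem~4.36]{AFP}). If $u_k\in GSBV^p(A)$ converge in measure to $u$, and $\int_A|\nabla u_k|^p\,dx+\hs(S_{u_k})$ is bounded, then $u\in GSBV^p(A)$.

\smallskip\noindent
\textbf{(P3) Blow-up} (\cite[Theorems~2.22, 2.83, 3.78, 3.83]{AFP}). Let $u\in SBV^p(A)$, and let $\Theta(B)=\int_Ba\,dx+\int_{S_u\cap B}b\,d\hs$ be a finite positive measure. For $\Ln$-a.e.\ $x\in A$, with $\xi:=\nabla u(x)$, we have as $\rho\to0+$
\[
\frac{\Theta(Q_\rho(x))}{\rho^n}\to a(x),\qquad \int_Q|\nabla u(x+\rho y)-\xi|^p\,dy\to0,\qquad \frac{u(x+\rho\,\cdot)-u(x)}\rho\to\ell_\xi\ \text{ in }L^1(Q).
\]
For $\hs$-a.e.\ $x\in S_u$, with $\zeta:=[u](x)\ne0$, $\nu:=\nu_u(x)$, and $u_\rho:=u(x+\rho\,\cdot)-u^-(x)$, we have for every compact set $K\subset\R^n$
\[
\frac{\Theta(Q^\nu_\rho(x))}{\rho^{n-1}}\to b(x),\qquad u_\rho\to u_{0,\zeta,\nu}\ \text{ in }L^1(K),\qquad \limsup_{\rho\to0+}\hs(S_{u_\rho}\cap K)\le\hs(\Pi^\nu\cap K).
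\]

\smallskip\noindent
\textbf{(P4) Pasting} (\cite[Theorem~3.84]{AFP} and Fubini's Theorem). Let $v,w\in SBV^p(Q^\nu)$, let $0<a<b\le1$, and let $h\ge0$ be a Borel function. There is $s\in(a,b)$ with the following properties. The function equal to $v$ in $Q^\nu_s$ and to $w$ elsewhere belongs to $SBV^p(Q^\nu)$, its jump on $\partial Q^\nu_s$ is $\pm(v-w)$ $\hs$-a.e., and
\[
\int_{\partial Q^\nu_s}h\,d\hs\le\frac2{b-a}\int_{Q^\nu_b\setminus Q^\nu_a}h\,dy .
\]

\smallskip\noindent
\textbf{(P5) Coarea} (\cite[Theorem~3.40]{AFP}). If $v\in SBV(A)$ is scalar, then $\{v>t\}$ has finite perimeter in $A$ for a.e.\ $t$, and $\int_\R\hs(A\cap\partial^*\{v>t\}\setminus S_v)\,dt=\int_A|\nabla v|\,dx$.

\smallskip\noindent
\textbf{(P6) Maximal function} (\cite[Chapter~I]{St}, \cite[Section~6.6.2]{EG}). Let $\M$ be the Hardy--Littlewood maximal operator. Then $\Ln(\{\M\Theta>t\})\le c\,\Theta(\R^n)/t$ for every finite positive measure $\Theta$, and $\|\M h\|_{L^p}\le c\|h\|_{L^p}$. A function $w\in BV(\R^n)$ coincides a.e.\ on $\{\M|Dw|\le t\}$ with a $ct$-Lipschitz function on $\R^n$. Here $c$ depends only on $n$, $m$, $p$.

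\smallskip\noindent
\textbf{(P7) Vitali's Theorem} (\cite[Theorem~1.10]{Fal}). Let $d\in\{n-1,n\}$, and let $B$ be a Borel set with $\mathcal H^d(B)<+\infty$. Consider a family of closed cubes, of any orientation, such that each point of $B$ lies in arbitrarily small cubes of the family. Assume that the $d$-th powers of the sides have finite sum over every disjoint subfamily. Then for every $\e>0$ a finite disjoint subfamily covers $B$ up to a set of $\mathcal H^d$-measure less than $\e$.

\section{Statement of the main results}\label{statement}

The data of the problem are constants $p>1$, $0<c_1\le c_2$, $c_3\ge1$, $0<c_4\le c_5$, and continuous nondecreasing functions $\sigma_1,\sigma_2\colon[0,+\infty)\to[0,+\infty)$ vanishing at $0$. The classes below are those of \cite[Definition~3.1]{CDSZ}.

\begin{defn}[Admissible integrands]
A function $f\colon\R^n{\times}\R^{m\times n}\to[0,+\infty)$ belongs to $\F$ if, for all values of the variables,
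\begin{itemize}
\item[$(f1)$] $f$ is Borel measurable;
\item[$(f2)$] $|f(x,\xi_1)-f(x,\xi_2)|\le\sigma_1(|\xi_1-\xi_2|)\big(1+f(x,\xi_1)+f(x,\xi_2)\big)$;
\item[$(f3)$] $f(x,\xi)\ge c_1|\xi|^p$;
\item[$(f4)$] $f(x,\xi)\le c_2(1+|\xi|^p)$.
\end{itemize}
A function $g\colon\R^n{\times}\R^m_0{\times}\Sph\to[0,+\infty)$ belongs to $\G$ if, for all values of the variables,
\begin{itemize}
\item[$(g1)$] $g$ is Borel measurable;
\item[$(g2)$] $|g(x,\zeta_1,\nu)-g(x,\zeta_2,\nu)|\le\sigma_2(|\zeta_1-\zeta_2|)\big(g(x,\zeta_1,\nu)+g(x,\zeta_2,\nu)\big)$;
\item[$(g3)$] $g(x,\zeta_1,\nu)\le c_3\,g(x,\zeta_2,\nu)$ whenever $|\zeta_1|\le|\zeta_2|$;
\item[$(g4)$] $g(x,\zeta_1,\nu)\le g(x,\zeta_2,\nu)$ whenever $c_3|\zeta_1|\le|\zeta_2|$;
\item[$(g5)$] $g(x,\zeta,\nu)\ge c_4$;
\item[$(g6)$] $g(x,\zeta,\nu)\le c_5(1+|\zeta|)$;
\item[$(g7)$] $g(x,\zeta,\nu)=g(x,-\zeta,-\nu)$.
\end{itemize}
\end{defn}

For $f\in\F$, $g\in\G$, $u\in GSBV^p(A)$, and a Borel set $B\subset A$ we put
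\[
F(u,B):=\int_Bf(x,\nabla u)\,dx,\qquad G(u,B):=\int_{S_u\cap B}g(x,[u],\nu_u)\,d\hs,\qquad E:=F+G.
\]
We regard $E(\cdot,A)$ as a functional on $L^0$, equal to $+\infty$ when $u|_A\notin GSBV^p(A)$. Indices and primes on $F$, $G$, $E$ match those on the integrands. For a cube $C$ let
\begin{align*}
m^{1,p}_F(w,C)&:=\inf\{F(v,C):v\in W^{1,p}(C),\ v=w\text{ near }\partial C\},\\
m^{\pc}_G(w,C)&:=\inf\{G(v,C):v\in SBV_\pc(C),\ v=w\text{ near }\partial C\}.
\end{align*}

From now on $(f_k)\subset\F$ and $(g_k)\subset\G$ are arbitrary sequences. We define
\begin{align}
f'(x,\xi)&:=\limsup_{\rho\to0+}\liminf_{k\to+\infty}\frac{m^{1,p}_{F_k}(\ell_\xi,Q_\rho(x))}{\rho^n},\label{f'}\\
g'(x,\zeta,\nu)&:=\limsup_{\rho\to0+}\liminf_{k\to+\infty}\frac{m^{\pc}_{G_k}(u_{x,\zeta,\nu},Q^\nu_\rho(x))}{\rho^{n-1}},\label{g'}
\end{align}
and we define $f''$ and $g''$ by the same formulas with $\limsup_k$ in place of $\liminf_k$. The next proposition is proved in the Appendix, without using $\Gamma$-convergence.

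\begin{prop}[Cell formulas]\label{cells}
{\rm(i)} We have $f',f''\in\F$ and $g',g''\in\G$.

{\rm(ii)} There is a subsequence of $(f_k,g_k)$ for which $f'=f''$ and $g'=g''$ everywhere.
\end{prop}

Let $E'$ and $E''$ be the functionals with integrands $(f',g')$ and $(f'',g'')$.

\begin{thm}[Two-sided estimate]\label{main}
Let $X$ be $L^0$ or $L^p_\loc$. For every $A\in\A$ and $u\in X$,
\[
E'(u,A)\le\Gamma\text{-}\liminf_{k\to+\infty}E_k(u,A)\le\Gamma\text{-}\limsup_{k\to+\infty}E_k(u,A)\le E''(u,A),
\]
where the $\Gamma$-limits are taken in $X$.
\end{thm}

The proof occupies Sections~\ref{tools}--\ref{surface}. We show at once that it yields Theorems~3.5, 3.8, 3.9, and~3.11 of \cite{CDSZ}.

\begin{thm}[Compactness]\label{compact}
There exist $f\in\F$, $g\in\G$, and a subsequence along which $E_k(\cdot,A)$ $\Gamma$-converges to $E(\cdot,A)$, both in $L^0$ and in $L^p_\loc$, for every $A\in\A$.
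\end{thm}

\begin{proof}
Apply Theorem~\ref{main} to the subsequence of Proposition~\ref{cells}(ii), with $f:=f'$ and $g:=g'$.
\end{proof}

\begin{thm}[Identification of the $\Gamma$-limit]\label{ident}
Given $f_\infty\in\F$ and $g_\infty\in\G$, consider the conditions
\begin{itemize}
\item[(a1)] $f_\infty(x,\cdot)=f'(x,\cdot)=f''(x,\cdot)$ for $\Ln$-a.e.\ $x\in\R^n$;
\item[(a2)] for all $A\in\A$ and $u\in GSBV^p(A)$, the functions $g_\infty$, $g'$, $g''$ agree at $(x,[u](x),\nu_u(x))$ for $\hs$-a.e.\ $x\in S_u$.
\end{itemize}
If they hold, then $E_k(\cdot,A)$ $\Gamma$-converges to $E_\infty(\cdot,A)$ in $L^0$ and in $L^p_\loc$, for every $A\in\A$. Conversely, if this $\Gamma$-convergence holds in $L^0$ for every $A\in\A$, then {\rm(a1)} and {\rm(a2)} hold for a subsequence.
\end{thm}

\begin{proof}
Under (a1) and (a2) we have $E'=E''=E_\infty$, and Theorem~\ref{main} applies.

For the converse, take the subsequence of Proposition~\ref{cells}(ii), for which Theorem~\ref{main} gives $E_\infty=E'=E''$. Testing with $\ell_\xi$ on all $A\in\A$ we get $f_\infty(\cdot,\xi)=f'(\cdot,\xi)$ a.e. Using rational $\xi$ and continuity in $\xi$ we obtain (a1). Therefore, for bounded $u\in SBV^p(A)$, the finite measures $G_\infty(u,\cdot)$ and $G'(u,\cdot)$ coincide, which is (a2) for such $u$. For a general $u$, apply this to $\psi(u)$, where $\psi\in C^1_c(\R^m,\R^m)$ is the identity on an arbitrarily large ball.
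\end{proof}

\begin{thm}[Homogenisation]\label{homog}
Let $f\in\F$ and $g\in\G$. Suppose that, for all $x$, $\xi$, $\zeta$, $\nu$, the limits
\[
f_{\hom}(\xi):=\lim_{r\to+\infty}\frac{m^{1,p}_F(\ell_\xi,Q_r(rx))}{r^n},\qquad
g_{\hom}(\zeta,\nu):=\lim_{r\to+\infty}\frac{m^\pc_G(u_{rx,\zeta,\nu},Q^\nu_r(rx))}{r^{n-1}}
\]
exist and do not depend on $x$. Then $f_{\hom}\in\F$ and $g_{\hom}\in\G$. If $\e_k\to0+$, $f_k(x,\xi)=f(x/\e_k,\xi)$, and $g_k(x,\zeta,\nu)=g(x/\e_k,\zeta,\nu)$, then $E_k(\cdot,A)$ $\Gamma$-converges to $E_{\hom}(\cdot,A)$ in $L^0$ and in $L^p_\loc$, for every $A\in\A$.
\end{thm}

\begin{proof}
As in \cite{CDSZ}, rescale the competitors by $v\mapsto v(\e_k\cdot)/\e_k$ in \eqref{f'} and by $v\mapsto v(\e_k\cdot)$ in \eqref{g'}. The quotients there become those in the statement, with $r=\rho/\e_k$ and with $x/\rho$ in place of $x$. Hence $f'=f''=f_{\hom}$ and $g'=g''=g_{\hom}$, and we conclude by Proposition~\ref{cells}(i) and Theorem~\ref{main}.
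\end{proof}

\section{Truncation and Lipschitz approximation}\label{tools}

In this section $c$ denotes constants depending only on $n$, $m$, and the data. We first record how $G$ reacts to a small change of the jumps. Let $g\in\G$, $\sigma_2(t)<1$, and $v,w\in SBV^p(A)$ with $|[v-w]|\le t$ $\hs$-a.e. Using $(g2)$ and $(g7)$ on $S_v\cap S_w$, and $(g6)$ on $S_v\setminus S_w$, we get
\begin{equation}\label{stable}
G(v,A)\le\kappa(t)\,G(w,A)+c_5(1+t)\,\hs(S_v\setminus S_w),\qquad\kappa(t):=\frac{1+\sigma_2(t)}{1-\sigma_2(t)}.
\end{equation}

Fix a $C^1$ function $\phi$ on $[0,+\infty)$ with $|\phi'|\le1$, $\phi(t)=t$ for $t\le1$, and $\phi(t)=0$ for $t\ge4$. Then $|\phi|\le2$. For $\lambda>0$ set $T_\lambda\zeta:=\lambda\phi(|\zeta|/\lambda)\,\zeta/|\zeta|$ and $T_\lambda0:=0$. The map $T_\lambda\in C^1_c(\R^m,\R^m)$ is $1$-Lipschitz, and
\[
T_\lambda\zeta=\zeta\ \text{ if }|\zeta|\le\lambda,\qquad T_\lambda\zeta=0\ \text{ if }|\zeta|\ge4\lambda,\qquad|T_\lambda\zeta|\le\min\{|\zeta|,2\lambda\}.
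\]

\begin{lem}[Truncation]\label{trunc}
Let $f\in\F$, $g\in\G$, $u\in GSBV^p(A)$, $\lambda>0$, and let $h\ge1$ be an integer. Put $\alpha:=4+2c_3$. There is $\lambda'\in\{\lambda,\alpha\lambda,\dots,\alpha^{h-1}\lambda\}$ such that
\[
E(T_{\lambda'}u,A)\le(1+c/h)\,E(u,A)+c_2\Ln(A\cap\{|u|>\lambda\}).
\]
\end{lem}

\begin{proof}
Define $U:=|u|$ off $S_u$ and $U:=\max\{|u^+|,|u^-|\}$ on $S_u$. For $i=0,\dots,h-1$ let $\lambda_i:=\alpha^i\lambda$, $v_i:=T_{\lambda_i}u$, and $B_i:=A\cap\{\lambda_i<U<\alpha\lambda_i\}$. We compare the energy densities of $v_i$ and $u$.

On $\{U\le\lambda_i\}$ they coincide. On $B_i$ we have $|\nabla v_i|\le|\nabla u|$ and $|[v_i]|\le|[u]|$, so that $(f3)$, $(f4)$, and $(g3)$ give $E(v_i,B_i)\le c_2\Ln(B_i)+cE(u,B_i)$. On $\{U\ge\alpha\lambda_i\}$ the volume density of $v_i$ is at most $c_2$. If $v_i$ jumps at a point of this set, one trace of $u$ has norm at least $\alpha\lambda_i$ and is mapped to $0$, so the other has norm less than $4\lambda_i$. Hence $|[u]|\ge2c_3\lambda_i\ge c_3|[v_i]|$, and by $(g4)$ the surface density does not increase. Altogether,
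\[
E(v_i,A)\le E(u,A)+cE(u,B_i)+c_2\Ln(A\cap\{|u|>\lambda\}).
\]
The sets $B_i$ are disjoint, so $E(u,B_i)\le E(u,A)/h$ for some $i$.
\end{proof}

\begin{lem}[Lipschitz approximation]\label{lip}
For every $K>0$ and $\delta\in(0,1)$ there exist $L,\tau>0$ with the following property. Let $w\in SBV^p(\R^n)$ vanish outside $Q_{1-\delta}$, with $\|\nabla w\|_{L^p}\le K$ and $|D^sw|(\R^n)\le\tau$. Then there is a Lipschitz function $\varphi$, with compact support in $Q$, such that
\[
|\nabla\varphi|\le L,\qquad\int_{\{\varphi\ne w\}}(1+|\nabla\varphi|^p)\,dy\le\delta .
\]
\end{lem}

\begin{proof}
We take $\tau\le1$, so that $|Dw|(\R^n)\le K+1$. Then $\M|Dw|\le t_0$ outside $Q_{1-\delta/2}$, for some $t_0\ge1$ depending only on $n$, $K$, $\delta$. For $t\ge t_0$ let $\varphi_t$ be the $ct$-Lipschitz function of (P6). It vanishes outside $Q_{1-\delta/2}$. Since $\M|Dw|\le\M|\nabla w|+\M|D^sw|$, we have
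\[
\int_{\{\varphi_t\ne w\}}(1+|\nabla\varphi_t|^p)\,dy\le ct^p\Ln(\{\M|Dw|>t\})\le ct^p\Ln(\{\M|\nabla w|>t/2\})+ct^{p-1}\tau .
\]
On the other hand,
\[
\int_0^{+\infty}t^p\Ln(\{\M|\nabla w|>t/2\})\,\frac{dt}t=c\,\|\M|\nabla w|\|^p_{L^p}\le cK^p.
\]
So for every $t_1>t_0$ there is $t\in[t_0,t_1]$ for which the previous bound is at most $cK^p/\log(t_1/t_0)+ct_1^{p-1}\tau$. Choose first $t_1$ large and then $\tau$ small, independently of $w$, and put $L:=ct_1$.
\end{proof}

\section{Proof of the two-sided estimate}\label{global}

We derive Theorem~\ref{main} from the following statement, whose proof is given in Sections~\ref{volume} and~\ref{surface}.

\begin{thm}[Local estimates]\label{local}
Let $A\in\A$ and $u,u_k\in SBV^p(A)$, with $(u_k)$ bounded in $L^\infty(A)$ and $u_k\to u$ in $L^1(A)$. For $\Ln$-a.e.\ $x\in A$, with $\xi:=\nabla u(x)$:
\begin{itemize}
\item[(a)] $\displaystyle f'(x,\xi)\le\limsup_{\rho\to0+}\liminf_{k\to+\infty}\rho^{-n}E_k(u_k,Q_\rho(x))$;
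\item[(b)] for every $\e>0$ and every sufficiently small $\rho$ there are $v_k\in SBV^p(Q_\rho(x))$, equal to $u$ near $\partial Q_\rho(x)$, such that $|v_k-u|\le\e$ and
\[
\limsup_{k\to+\infty}\rho^{-n}E_k(v_k,Q_\rho(x))\le f''(x,\xi)+\e .
\]
\end{itemize}
For $\hs$-a.e.\ $x\in S_u$, with $\zeta:=[u](x)$ and $\nu:=\nu_u(x)$:
\begin{itemize}
\item[(c)] $\displaystyle g'(x,\zeta,\nu)\le\limsup_{\rho\to0+}\liminf_{k\to+\infty}\rho^{1-n}E_k(u_k,Q^\nu_\rho(x))$;
\item[(d)] for every $\e>0$ and every sufficiently small $\rho$ there are $v_k\in SBV^p(Q^\nu_\rho(x))$, equal to $u$ near $\partial Q^\nu_\rho(x)$, such that
\[
\limsup_{k\to+\infty}\rho^{1-n}E_k(v_k,Q^\nu_\rho(x))\le g''(x,\zeta,\nu)+\e .
\]
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
\textit{Step 1: Covering.} Let $u$ and $u_k$ be as in Theorem~\ref{local}. We claim that
\begin{equation}\label{low}
E'(u,A)\le\liminf_{k\to+\infty}E_k(u_k,A),
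\end{equation}
and that there are $v_k\in SBV^p(A)$ such that
\begin{equation}\label{up}
v_k\to u\ \text{ in measure},\qquad\limsup_{k\to+\infty}E_k(v_k,A)\le E''(u,A).
\end{equation}

Let $\mu(B):=\Ln(B)+\hs(S_u\cap B)$ for Borel sets $B\subset A$, and fix $\e>0$. Call an open cube $C\subset\subset A$ \emph{good} if its side is less than $\e$, if $\mu(\partial C)=0$, and if there are $v_k^C\in SBV^p(C)$, equal to $u$ near $\partial C$, such that
\begin{equation}\label{good}
E'(u,C)\le\liminf_{k\to+\infty}E_k(u_k,C)+\e\mu(C),\qquad\limsup_{k\to+\infty}E_k(v^C_k,C)\le E''(u,C)+\e\mu(C).
\end{equation}
For given $x$ and $\nu$, the condition $\mu(\partial Q^\nu_\rho(x))=0$ excludes only countably many $\rho$. Omitting them does not change the upper limits in (a) and (c), since $E_k(u_k,\cdot)$ is an increasing set function. Thus Theorem~\ref{local}, together with (P3) for the measures $\mu$, $E'(u,\cdot)$, $E''(u,\cdot)$, shows that:
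\begin{itemize}
\item $\hs$-a.e.\ point of $S_u$ is the centre of arbitrarily small good cubes $C$ whose side $\rho$ satisfies $\rho^{n-1}\le2\mu(C)$;
\item $\Ln$-a.e.\ point of $A$ is the centre of arbitrarily small good cubes $C$ with $|v^C_k-u|\le\e$.
\end{itemize}

By (P7), finitely many cubes of the first kind, with disjoint closures, cover $S_u$ up to $\hs$-measure $\e$. Their total volume is at most $2\e\mu(A)$. Remove their closures from $A$. By (P7) again, finitely many cubes of the second kind, with disjoint closures contained in the remaining open set, cover that set up to $\Ln$-measure $\e$. The part $N$ of $A$ lying outside all these cubes satisfies $\mu(N)\le2\e$. Hence $E'(u,N)$ and all $E_k(u,N)$ are at most
\[
\omega(\e):=\sup_{\mu(B)\le2\e}\Big(c_2\int_B(1+|\nabla u|^p)\,dx+c_5\int_{S_u\cap B}(1+|[u]|)\,d\hs\Big),
\]
which tends to $0$ with $\e$.

Define $v_k^\e:=v_k^C$ in each selected cube $C$, and $v_k^\e:=u$ in $N$. Adding up \eqref{good} gives
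\begin{gather*}
E'(u,A)\le\liminf_{k\to+\infty}E_k(u_k,A)+\e\mu(A)+\omega(\e),\\
\limsup_{k\to+\infty}E_k(v_k^\e,A)\le E''(u,A)+\e\mu(A)+\omega(\e).
\end{gather*}
Moreover $\Ln(\{|v^\e_k-u|>\e\})\le2\e\mu(A)$ for all $k$. Letting $\e\to0+$ we obtain \eqref{low} and, by a diagonal argument, \eqref{up}.

\smallskip
\textit{Step 2: The lower bound.} It suffices to treat $X=L^0$. Let $u_k\to u$ in $L^0$, with $\beta:=\liminf_kE_k(u_k,A)<+\infty$. Passing to a subsequence can only increase $f'$ and $g'$, so we may assume that the energies are finite and converge to $\beta$. By $(f3)$, $(g5)$, and (P2), $u\in GSBV^p(A)$.

Fix $\lambda$ and $h$, and apply Lemma~\ref{trunc} to $E_k$ and $u_k$. Along a further subsequence the level $\lambda'\ge\lambda$ does not depend on $k$. Then \eqref{low}, applied to $T_{\lambda'}u_k\to T_{\lambda'}u$, gives
\[
E'(T_{\lambda'}u,A)\le(1+c/h)\beta+c_2\Ln(A\cap\{|u|\ge\lambda\}).
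\]
With $U$ as in the proof of Lemma~\ref{trunc}, the left-hand side is at least $E'(u,A\cap\{U\le\lambda\})$. Letting $\lambda$ and $h$ tend to $+\infty$ we find $E'(u,A)\le\beta$.

\smallskip
\textit{Step 3: The upper bound.} Suppose first that $u\in L^\infty(\R^n)$ and $u|_A\in SBV^p(A)$. Step~1, with $u_k=u$, gives a sequence as in \eqref{up}, which we extend by $u$ outside $A$. Apply Lemma~\ref{trunc} to $E_k$ and $v_k$, with $\lambda:=\|u\|_{L^\infty}+1$ and $h$ fixed, and call $\lambda_k$ the resulting levels. The functions $T_{\lambda_k}v_k$ are uniformly bounded, and $|T_{\lambda_k}v_k-u|\le|v_k-u|$ because $T_{\lambda_k}u=u$. Hence they converge to $u$ in $L^p_\loc$, and
\[
\limsup_{k\to+\infty}E_k(T_{\lambda_k}v_k,A)\le(1+c/h)E''(u,A).
\]
Since $h$ is arbitrary, the upper bound holds at $u$ in both topologies.

Finally, let $u\in X$ with $E''(u,A)<+\infty$. Lemma~\ref{trunc} for $E''$, with $\lambda=h=j$, gives levels $\lambda_j\ge j$ such that $\limsup_jE''(T_{\lambda_j}u,A)\le E''(u,A)$. As $T_{\lambda_j}u\to u$ in $X$, the conclusion follows from the lower semicontinuity of the $\Gamma$-limsup.
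\end{proof}

\section{Proof of Theorem~\ref{local} (a) and (b)}\label{volume}

We fix a point $x\in A$ at which (P3) holds with $a=0$ and $b=1$. In particular $\hs(S_u\cap Q_\rho(x))=o(\rho^n)$. We also fix $\delta\in(0,1/2)$. Constants $c$ may now depend on $\xi=\nabla u(x)$, but not on $\delta$, $\rho$, or $k$.

\begin{proof}[Proof of Theorem~\ref{local} (a)]
We may assume that the right-hand side of (a) is finite. Let $\beta$ be any larger real number, and choose $\rho_j\to0+$ along which the upper limit in \eqref{f'} is attained. For large $j$, infinitely many $k$ satisfy $E_k(u_k,Q_{\rho_j}(x))\le\beta\rho_j^n$. Among them choose $k_j$ so large that
\begin{equation}\label{select}
\|u_{k_j}-u\|_{L^1(A)}\le\rho_j^{n+2},\qquad f'(x,\xi)\le\liminf_{j\to+\infty}\rho_j^{-n}\,m^{1,p}_{F_{k_j}}(\ell_\xi,Q_{\rho_j}(x)).
\end{equation}
For $y\in Q$ set
\[
w_j(y):=\frac{u_{k_j}(x+\rho_jy)-u(x)}{\rho_j}-\xi y,\qquad\hat f_j(y,\cdot):=f_{k_j}(x+\rho_jy,\cdot).
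\]
By (P3), \eqref{select}, and $(g5)$,
\[
w_j\to0\ \text{ in }L^1(Q),\qquad\int_Q\hat f_j(y,\xi+\nabla w_j)\,dy\le\beta,\qquad\hs(S_{w_j})\le\beta\rho_j/c_4 .
\]
By $(f3)$, $\|\nabla w_j\|_{L^p}\le K$ for some $K$ independent of $j$.

Let $z_j:=T_1w_j$ in $Q_{s_j}$ and $z_j:=0$ elsewhere in $\R^n$, where $s_j\in(1-2\delta,1-\delta)$ is given by (P4) with $h=|w_j|$. Then $\|\nabla z_j\|_{L^p}\le K$ and
\[
|D^sz_j|(\R^n)\le4\hs(S_{w_j})+\frac2\delta\|w_j\|_{L^1(Q)}\to0 .
\]
For large $j$, Lemma~\ref{lip} therefore provides a Lipschitz approximation $\varphi_j$ of $z_j$, with $|\nabla\varphi_j|\le L$.

We estimate the integral of $\hat f_j(y,\xi+\nabla\varphi_j)$ over $Q$. By $(f4)$, the set $\{\varphi_j\ne z_j\}$ contributes at most $c\delta$, and the set $\{|w_j|>1\}$ at most $c(1+L^p)\|w_j\|_{L^1(Q)}$. At almost every other point, $\nabla\varphi_j=\nabla w_j$ inside $Q_{s_j}$ and $\nabla\varphi_j=0$ outside. These two parts contribute at most $\beta$ and $c\delta$. Hence
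\[
\limsup_{j\to+\infty}\int_Q\hat f_j(y,\xi+\nabla\varphi_j)\,dy\le\beta+c\delta .
\]
The function $\ell_\xi+\rho_j\varphi_j((\cdot-x)/\rho_j)$ is admissible for the minimum problem in \eqref{select}. So $f'(x,\xi)\le\beta+c\delta$, and (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local} (b)]
Let $M_k(\rho):=\rho^{-n}m^{1,p}_{F_k}(\ell_\xi,Q_{(1-\delta)\rho}(x))$, and note that $M_k(\rho)\le c$. For given $\rho$ and $k$, choose $w\in W^{1,p}(\R^n)$, vanishing outside $Q_{1-\delta}$, such that
\[
\int_{Q_{1-\delta}}f_k(x+\rho y,\xi+\nabla w)\,dy\le M_k(\rho)+\delta .
\]
By $(f3)$, $\|\nabla w\|_{L^p}\le c$. Lemma~\ref{lip} gives a function $\varphi$ with compact support in $Q$ and $|\nabla\varphi|\le L$, where $L$ is independent of $\rho$ and $k$. Using $(f4)$ on $\{\varphi\ne w\}$ and on $Q\setminus Q_{1-\delta}$, we get
\begin{equation}\label{corrector}
\int_Qf_k(x+\rho y,\xi+\nabla\varphi)\,dy\le M_k(\rho)+c\delta .
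\end{equation}

There is a constant $C$, independent of $k$ and $y$, such that
\begin{equation}\label{modulus}
f_k(y,\xi_1+\xi_2)\le f_k(y,\xi+\xi_2)+\delta+C|\xi_1-\xi|^p\qquad\text{whenever }|\xi_2|\le L.
\end{equation}
Indeed, by $(f2)$ and $(f4)$ there is $r>0$ such that this holds with $C=0$ for $|\xi_1-\xi|\le r$. For $|\xi_1-\xi|>r$ it follows from $(f4)$.

Define $v_k:=u+\rho\varphi((\cdot-x)/\rho)$. This function equals $u$ near $\partial Q_\rho(x)$, has the same jumps as $u$, and satisfies $|v_k-u|\le L\rho$. By \eqref{corrector}, \eqref{modulus}, and $(g6)$,
\[
\frac{E_k(v_k,Q_\rho(x))}{\rho^n}\le M_k(\rho)+c\delta+C\int_Q|\nabla u(x+\rho y)-\xi|^p\,dy+c_5(1+2\|u\|_{L^\infty})\frac{\hs(S_u\cap Q_\rho(x))}{\rho^n}.
\]
The last two terms do not depend on $k$ and vanish as $\rho\to0+$, while $\limsup_\rho\limsup_kM_k(\rho)\le f''(x,\xi)$. It remains to take $\delta$ with $c\delta<\e$.
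\end{proof}

\section{Proof of Theorem~\ref{local} (c) and (d)}\label{surface}

We fix a point $x\in S_u$ at which (P3) holds with $a=|\nabla u|^p$ and $b=0$. Writing $u_\rho:=u(x+\rho\,\cdot)-u^-(x)$, we then have
\begin{equation}\label{nobulk}
\rho^{1-p}\int_{Q^\nu_2}|\nabla u_\rho|^p\,dy=\rho^{1-n}\int_{Q^\nu_{2\rho}(x)}|\nabla u|^p\,dy\to0\qquad\text{as }\rho\to0+.
\end{equation}
We put $\bar u:=u_{0,\zeta,\nu}$, and let $G_{k,\rho}$ be the surface functional with integrand $g_k(x+\rho y,\cdot,\cdot)$. We fix $\delta\in(0,1/4)$ with $\sigma_2(4\delta)<1$, and set $\Sigma:=Q^\nu\setminus Q^\nu_{1-\delta}$. Constants $c$ may depend on $\|u\|_{L^\infty}$, but not on $\delta$, $\rho$, or $k$.

Both proofs end by adjusting the boundary values. Let $v,w\in SBV^p(Q^\nu)$, with $|v-w|\le\Lambda$ in $\Sigma$. Apply (P4) to the characteristic function of $\{v\ne w\}$, and use $(g6)$. We find $s\in(1-\delta,1)$ such that the function $z$, equal to $v$ in $Q^\nu_s$ and to $w$ elsewhere, satisfies
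\begin{equation}\label{paste}
G_{k,\rho}(z,Q^\nu)\le G_{k,\rho}(v,Q^\nu)+G_{k,\rho}(w,\Sigma)+\frac{2c_5(1+\Lambda)}\delta\,\Ln(\Sigma\cap\{v\ne w\}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{local} (c)]
Let $\beta$ be a real number larger than the right-hand side of (c). As in \eqref{select}, choose $\rho_j\to0+$ and $k_j$ such that $E_{k_j}(u_{k_j},Q^\nu_{\rho_j}(x))\le\beta\rho_j^{n-1}$, $\|u_{k_j}-u\|_{L^1(A)}\le\rho_j^{n+1}$, and
\begin{equation}\label{select2}
g'(x,\zeta,\nu)\le\liminf_{j\to+\infty}\rho_j^{1-n}\,m^\pc_{G_{k_j}}(u_{x,\zeta,\nu},Q^\nu_{\rho_j}(x)).
\end{equation}
Write $\hat G_j:=G_{k_j,\rho_j}$. The functions $v_j:=u_{k_j}(x+\rho_j\,\cdot)-u^-(x)$ are uniformly bounded on $Q^\nu$. By (P3) and $(f3)$,
\[
v_j\to\bar u\ \text{ in }L^1(Q^\nu),\qquad\hat G_j(v_j,Q^\nu)\le\beta,\qquad\int_{Q^\nu}|\nabla v_j|^p\,dy\le\frac\beta{c_1}\rho_j^{p-1}\to0 .
\]

We round $v_j$ to a piecewise constant function. Fix numbers $t_0<\dots<t_N$, with gaps at most $\delta/(2\sqrt m)$, which include $0$ and the components of $\zeta$, and such that all components $v_j^i$ take values in $[t_0,t_N]$. Let $\gamma$ be the smallest gap. By (P5), for all $i$, $j$, $l$ there is a level $t$ in the middle third of $(t_{l-1},t_l)$ for which $P^i_{j,l}:=\{v^i_j>t\}$ has finite perimeter in $Q^\nu$ and
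\[
\hs(Q^\nu\cap\partial^*P^i_{j,l}\setminus S_{v_j})\le\frac3\gamma\int_{Q^\nu}|\nabla v_j|\,dy .
\]
Define $w_j\in SBV_\pc(Q^\nu)$ by
\[
w_j^i:=t_0+\sum_{l=1}^N(t_l-t_{l-1})\chi_{P^i_{j,l}}.
\]
Then $|w_j-v_j|\le\delta/2$ and $\hs(S_{w_j}\setminus S_{v_j})\to0$, so \eqref{stable} gives $\limsup_j\hat G_j(w_j,Q^\nu)\le\kappa(\delta)\beta$. Moreover $w_j=\bar u$ wherever $|v_j-\bar u|<\gamma/3$, and thus $\Ln(\{w_j\ne\bar u\})\to0$.

Since the $w_j$ are uniformly bounded and $\hat G_j(\bar u,\Sigma)\le c\delta$, inequality \eqref{paste} yields $z_j\in SBV_\pc(Q^\nu)$, equal to $\bar u$ near $\partial Q^\nu$, with
\[
\limsup_{j\to+\infty}\hat G_j(z_j,Q^\nu)\le\kappa(\delta)\beta+c\delta .
\]
The function $z_j((\cdot-x)/\rho_j)$ is admissible in \eqref{select2}. Hence $g'(x,\zeta,\nu)\le\kappa(\delta)\beta+c\delta$. As $\kappa(\delta)\to1$ for $\delta\to0+$, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local} (d)]
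Below, $o(1)$ denotes quantities independent of $k$ which vanish as $\rho\to0+$, for fixed $\delta$.

\smallskip
\textit{Step 1: Extension of the two sides of $u_\rho$.} Let $\pi_\pm$ be the map which fixes the half-space $\{\pm y\cdot\nu\ge\delta\}$ and reflects its complement onto it:
\[
\pi_\pm(y):=y\pm2\max\{\delta\mp y\cdot\nu,0\}\,\nu .
\]
It sends $Q^\nu$ into the compact set $H:=\overline{Q^\nu_2}\cap\{|y\cdot\nu|\ge\delta\}$. This set does not meet $\Pi^\nu$, so $\hs(S_{u_\rho}\cap H)=o(1)$ by (P3). Define on $Q^\nu$
\[
b^+:=T_\delta(u_\rho\circ\pi_+-\zeta),\qquad b^-:=T_\delta(u_\rho\circ\pi_-).
\]
An even reflection creates no jump on its mirror, since the two traces agree there. Thus $b^\pm\in SBV^p(Q^\nu)$ and
\begin{equation}\label{b}
|b^\pm|\le2\delta,\qquad\hs(S_{b^\pm})=o(1),\qquad\int_{Q^\nu}|\nabla b^\pm|^p\,dy\le2\int_{Q^\nu_2}|\nabla u_\rho|^p\,dy .
\end{equation}

\smallskip
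\textit{Step 2: Insertion of a competitor for the cell problem.} Let
\[
M_k(\rho):=\rho^{1-n}m^\pc_{G_k}(u_{x,\zeta,\nu},Q^\nu_{(1-\delta)\rho}(x)).
\]
Rescale an almost minimiser and extend it by $\bar u$. This gives $w\in SBV_\pc(Q^\nu)$ with $w=\bar u$ in $\Sigma$ and $G_{k,\rho}(w,Q^\nu)\le M_k(\rho)+c\delta$. Fix $\theta\in C^1_c(\R^m)$ with $0\le\theta\le1$, $\theta(0)=0$, $\theta(\zeta)=1$, and set
\[
v:=w+\theta(w)\,b^++(1-\theta(w))\,b^- .
\]
By (P1), $\theta(w)$ has zero approximate gradient and jumps only on $S_w$. Therefore $v\in SBV^p(Q^\nu)$ and
\begin{equation}\label{v}
|\nabla v|\le|\nabla b^+|+|\nabla b^-|,\qquad|v-w|\le2\delta,\qquad S_v\subset S_w\cup S_{b^+}\cup S_{b^-}.
\end{equation}
From \eqref{stable} and \eqref{b} we obtain
\begin{equation}\label{Gv}
G_{k,\rho}(v,Q^\nu)\le\kappa(4\delta)\big(M_k(\rho)+c\delta\big)+o(1).
\end{equation}

\smallskip
\textit{Step 3: Attainment of the boundary values of $u_\rho$.} In $\Sigma$ we have $v=\zeta+b^+$ where $y\cdot\nu>0$, and $v=b^-$ where $y\cdot\nu<0$. Hence $|v-u_\rho|\le c$ in $\Sigma$, and $v=u_\rho$ at all points of $\Sigma$ where $|y\cdot\nu|\ge\delta$ and $|u_\rho-\bar u|\le\delta$. Since $\Sigma\cap\{|y\cdot\nu|<\delta\}$ has measure at most $2(n-1)\delta^2$, by (P3) we get
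\[
\Ln(\Sigma\cap\{v\ne u_\rho\})\le c\delta^2+o(1).
\]
Applying (P3) to $\overline\Sigma$ and using $(g6)$, we also have $G_{k,\rho}(u_\rho,\Sigma)\le c\delta+o(1)$. Let $z$ be obtained by pasting $v$ and $u_\rho$ as in \eqref{paste}. Then $z=u_\rho$ near $\partial Q^\nu$, and by \eqref{Gv}
\[
G_{k,\rho}(z,Q^\nu)\le\kappa(4\delta)\big(M_k(\rho)+c\delta\big)+c\delta+o(1).
\]

Finally, define $v_k:=u^-(x)+z((\cdot-x)/\rho)$. This function equals $u$ near $\partial Q^\nu_\rho(x)$, and
\[
\rho^{1-n}E_k(v_k,Q^\nu_\rho(x))\le G_{k,\rho}(z,Q^\nu)+c_2\rho+c_2\rho^{1-p}\int_{Q^\nu}|\nabla z|^p\,dy .
\]
The last term is bounded by $o(1)$, by \eqref{nobulk}, \eqref{b}, and \eqref{v}. Consequently
\[
\limsup_{\rho\to0+}\limsup_{k\to+\infty}\rho^{1-n}E_k(v_k,Q^\nu_\rho(x))\le\kappa(4\delta)\big(g''(x,\zeta,\nu)+c\delta\big)+c\delta,
\]
and the right-hand side is less than $g''(x,\zeta,\nu)+\e$ for small $\delta$.
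\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\setcounter{thm}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thethm}{A.\arabic{thm}}

Here we prove Proposition~\ref{cells}. A single formula gives both the measurability of the cell formulas and the choice of the subsequence.

Let $Z:=\R^n{\times}O(n)$, and let $D$ be a countable dense subset of $Z$. For $z=(x,R)\in Z$ write $C(z,\rho):=x+RQ_\rho$. For fixed $\xi$, or fixed $\zeta$, we treat together the two cases
\begin{align*}
a_k(z,\rho)&:=m^{1,p}_{F_k}(\ell_\xi,C(z,\rho)),&d&:=n,&K&:=c_2(1+|\xi|^p),\\
a_k(z,\rho)&:=m^\pc_{G_k}(u_{x,\zeta,Re_n},C(z,\rho)),&d&:=n-1,&K&:=c_5(1+|\zeta|).
\end{align*}
Testing with the boundary datum shows that $0\le a_k(z,\rho)\le K\rho^d$.

\begin{lem}\label{countable}
Let $a$ be either $\liminf_ka_k$ or $\limsup_ka_k$, and put
\[
\hat a(z,\rho):=\inf_V\sup_{z'\in V\cap D}a(z',\rho),
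\]
where $V$ ranges over the open neighbourhoods of $z$. Then, for every $z\in Z$,
\begin{equation}\label{formula}
\limsup_{\rho\to0+}\frac{a(z,\rho)}{\rho^d}=\limsup_{\rho\to0+,\ \rho\in\Q}\frac{\hat a(z,\rho)}{\rho^d}.
\end{equation}
\end{lem}

\begin{proof}
Let $0<r<\rho$ and $\eta>0$. We claim that $z$ has a neighbourhood $V$ such that
\begin{equation}\label{compare}
a_k(z_1,\rho)\le a_k(z_2,r)+K(\rho^d-r^d)+\eta\qquad\text{for all }z_1,z_2\in V\text{ and all }k.
\end{equation}
If $V$ is small, then $C(z_2,r)\subset\subset C(z_1,\rho)$. Extend a competitor on the smaller cube by the boundary datum of the larger one. In the volume case this costs at most $K(\rho^n-r^n)$.

In the surface case all new jumps equal $\pm\zeta$, and they lie on two sets. The first is the part of the middle hyperplane of $C(z_1,\rho)$ outside $C(z_2,r)$. The second is the part of $\partial C(z_2,r)$ where the two data differ. As $z_1,z_2\to z$, the $\hs$-measures of these sets tend to $\rho^{n-1}-r^{n-1}$ and to $0$, respectively. So \eqref{compare} follows from $(g6)$.

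Take one of the points $z_1$, $z_2$ equal to $z$ and the other in $D$. We obtain
\[
\hat a(z,\rho)\le a(z,r)+K(\rho^d-r^d),\qquad a(z,\rho)\le\hat a(z,r)+K(\rho^d-r^d).
\]
For $\rho<1$ choose a rational $r\in((1-\rho)\rho,\rho)$. Dividing by $\rho^d$ and letting $\rho\to0+$ gives both inequalities in \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cells}]
(i) We argue for $f'$ and $g'$; the same reasoning applies to $f''$ and $g''$. Properties $(f4)$ and $(g6)$ follow from $a_k\le K\rho^d$, and $(f3)$ from Jensen's inequality.

For $(f2)$ we may assume that $\sigma:=\sigma_1(|\xi_1-\xi_2|)<1$. Adding $\ell_{\xi_2-\xi_1}$ to the competitors gives
\[
(1-\sigma)\,m^{1,p}_{F_k}(\ell_{\xi_2},Q_\rho(x))\le(1+\sigma)\,m^{1,p}_{F_k}(\ell_{\xi_1},Q_\rho(x))+\sigma\rho^n .
\]
Passing to the limit and exchanging $\xi_1$ and $\xi_2$, we get $(f2)$.

Let now $w$ be a competitor for the datum $u_{x,\zeta,\nu}$ on $C:=Q^\nu_\rho(x)$, and let $\theta\in C^1_c(\R^m)$ satisfy $0\le\theta\le1$, $\theta(0)=0$, $\theta(\zeta)=1$. Given $\tilde\zeta\in\R^m_0$, we produce competitors for other data as follows.
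\begin{itemize}
\item The function $w+\theta(w)(\tilde\zeta-\zeta)$ is a competitor for $u_{x,\tilde\zeta,\nu}$, and jumps only on $S_w$. If $\sigma_2(|\tilde\zeta-\zeta|)<1$, then \eqref{stable} gives $g'(x,\tilde\zeta,\nu)\le\kappa(|\tilde\zeta-\zeta|)\,g'(x,\zeta,\nu)$. Exchanging $\zeta$ and $\tilde\zeta$ we get $(g2)$, which is trivial when $\sigma_2(|\tilde\zeta-\zeta|)\ge1$.
\item Write $\tilde\zeta=tR\zeta$, with $t=|\tilde\zeta|/|\zeta|$ and $R\in O(m)$. Then $tRw$ is a competitor for $u_{x,\tilde\zeta,\nu}$, and its jumps have norm $t|[w]|$. Thus $(g3)$ and $(g4)$ pass from $g_k$ to $g'$.
\item The function $w-\zeta$ is a competitor for $u_{x,-\zeta,-\nu}$ on the same cube, which gives $(g7)$.
\end{itemize}
Moreover $\theta(w)-\theta(u_{x,\zeta,\nu})$ has compact support in $C$, so that $D(\theta(w))(C)=\rho^{n-1}\nu$. Hence $\rho^{n-1}\le|D(\theta(w))|(C)\le\hs(S_w)$, which gives $(g5)$.

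It remains to check measurability. Since $\hat a(\cdot,\rho)$ is upper semicontinuous, \eqref{formula} is a Borel function of $z$. Its value is $f'(x,\xi)$ at $z=(x,I)$ in the volume case, and $g'(x,\zeta,\nu)$ at $z=(x,R_\nu)$ in the surface case. So $f'(\cdot,\xi)$ and $g'(\cdot,\zeta,\cdot)$ are Borel functions. As $f'$ is continuous in $\xi$ and $g'$ is continuous in $\zeta$, properties $(f1)$ and $(g1)$ follow.

\smallskip
(ii) By a diagonal argument, choose a subsequence along which $a_k(z,\rho)$ converges for all $z\in D$, all rational $\rho>0$, and all $\xi$ and $\zeta$ with rational entries. For such $\xi$ and $\zeta$, the right-hand side of \eqref{formula} is the same for $\liminf_ka_k$ and $\limsup_ka_k$. Hence $f'(\cdot,\xi)=f''(\cdot,\xi)$ and $g'(\cdot,\zeta,\cdot)=g''(\cdot,\zeta,\cdot)$ everywhere. Continuity in $\xi$ and $\zeta$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

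\bibitem{AF} E.~Acerbi, N.~Fusco, Semicontinuity problems in the calculus of variations, \emph{Arch. Ration. Mech. Anal.} \textbf{86} (1984), 125--145.

\bibitem{Amb90} L.~Ambrosio, Existence theory for a new class of variational problems, \emph{Arch. Ration. Mech. Anal.} \textbf{111} (1990), 291--322.

\bibitem{Amb94} L.~Ambrosio, On the lower semicontinuity of quasiconvex integrals in $SBV(\Omega,\R^k)$, \emph{Nonlinear Anal.} \textbf{23} (1994), 405--425.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AHM} O.~Anza Hafsa, J.-P.~Mandallena, $\Gamma$-limits of functionals determined by their infima, arXiv:1503.06928.

\bibitem{BFLM} G.~Bouchitt\'e, I.~Fonseca, G.~Leoni, L.~Mascarenhas, A global method for relaxation in $W^{1,p}$ and in $SBV_p$, \emph{Arch. Ration. Mech. Anal.} \textbf{165} (2002), 187--242.

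\bibitem{BFM} G.~Bouchitt\'e, I.~Fonseca, L.~Mascarenhas, A global method for relaxation, \emph{Arch. Ration. Mech. Anal.} \textbf{145} (1998), 51--98.

\bibitem{BDV} A.~Braides, A.~Defranceschi, E.~Vitali, Homogenization of free discontinuity problems, \emph{Arch. Ration. Mech. Anal.} \textbf{135} (1996), 297--356.

\bibitem{BMS} A.~Braides, M.~Maslennikov, L.~Sigalotti, Homogenization by blow-up, \emph{Appl. Anal.} \textbf{87} (2008), 1341--1356.

\bibitem{CDSZ} F.~Cagnetti, G.~Dal Maso, L.~Scardia, C.~I.~Zeppieri, $\Gamma$-convergence of free-discontinuity problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{36} (2019), 1035--1079; arXiv:1712.07093.

\bibitem{CD} P.~Celada, G.~Dal Maso, Further remarks on the lower semicontinuity of polyconvex integrals, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{11} (1994), 661--691.

\bibitem{CF} V.~Crismale, M.~Friedrich, Quasistatic evolution of cohesive-type fracture, arXiv:2607.02261.

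\bibitem{CFS} V.~Crismale, M.~Friedrich, F.~Solombrino, Integral representation for energies in linear elasticity with surface discontinuities, arXiv:2005.06866.

\bibitem{DM} G.~Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.

\bibitem{DMFT} G.~Dal Maso, G.~A.~Francfort, R.~Toader, Quasistatic crack growth in nonlinear elasticity, \emph{Arch. Ration. Mech. Anal.} \textbf{176} (2005), 165--225.

\bibitem{DMM} G.~Dal Maso, L.~Modica, Integral functionals determined by their minima, \emph{Rend. Sem. Mat. Univ. Padova} \textbf{76} (1986), 255--267.

\bibitem{DMS} L.~Diening, J.~M\'alek, M.~Steinhauer, On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications, \emph{ESAIM Control Optim. Calc. Var.} \textbf{14} (2008), 211--232.

\bibitem{EG} L.~C.~Evans, R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

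\bibitem{Fal} K.~J.~Falconer, \emph{The Geometry of Fractal Sets}, Cambridge University Press, 1985.

\bibitem{FM} I.~Fonseca, S.~M\"uller, Quasi-convex integrands and lower semicontinuity in $L^1$, \emph{SIAM J. Math. Anal.} \textbf{23} (1992), 1081--1098.

\bibitem{FMP} I.~Fonseca, S.~M\"uller, P.~Pedregal, Analysis of concentration and oscillation effects generated by gradients, \emph{SIAM J. Math. Anal.} \textbf{29} (1998), 736--756.

\bibitem{FL} G.~A.~Francfort, C.~J.~Larsen, Existence and convergence for quasi-static evolution in brittle fracture, \emph{Comm. Pure Appl. Math.} \textbf{56} (2003), 1465--1500.

\bibitem{FPS} M.~Friedrich, M.~Perugini, F.~Solombrino, $\Gamma$-convergence for free-discontinuity problems in linear elasticity: homogenization and relaxation, arXiv:2010.05461.

\bibitem{GP} A.~Giacomini, M.~Ponsiglione, A $\Gamma$-convergence approach to stability of unilateral minimality properties in fracture mechanics and applications, \emph{Arch. Ration. Mech. Anal.} \textbf{180} (2006), 399--447.

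\bibitem{Lar} C.~J.~Larsen, Quasiconvexification in $W^{1,1}$ and optimal jump microstructure in $BV$ relaxation, \emph{SIAM J. Math. Anal.} \textbf{29} (1998), 823--848.

\bibitem{SSS} G.~Scilla, F.~Solombrino, B.~Stroffolini, Integral representation and $\Gamma$-convergence for free-discontinuity problems with $p(\cdot)$-growth, arXiv:2204.09530.

\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
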